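# Sharp bounds and exact asymptotics for the average Fourier decay of measures on curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spherical $L^q$ averages of the Fourier transform of a density on a curve in $\mathbb R^d$ whose first $K$ derivatives are independent. We remove the $R^\varepsilon$ loss from the theorem of Brandolini, Gigante, Greenleaf, Iosevich, Seeger and Travaglini, with no finite type hypothesis. For $K\ge3$ we need only $C^K$ regularity. We also compute the exact leading term; for short nondegenerate arcs this covers all $4\le q<\infty$. Finally, we settle their question about the logarithmic factor for $2<q<4$ and find the precise regularity at which it disappears.

## 1. Introduction

Let $d\ge3$ and $2\le K\le d$. Let $I$ be a compact interval, and let $\gamma\in C^K(I;\mathbb R^d)$ have $\gamma',\dots,\gamma^{(K)}$ linearly independent everywhere. Let $\chi\in C^1$ be supported in the interior of $I$. With $\sigma$ the surface measure on $S^{d-1}$, put
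$$Tf(\omega)=T^\gamma_Rf(\omega)=\int e^{iR\omega\cdot\gamma(t)}f(t)\,dt,\qquad M_q(R)=\int_{S^{d-1}}|T\chi|^q\,d\sigma .$$
Thus $M_q=G_q^q$ in the notation of [6]. We write
$$a_j(t,\omega)=\omega\cdot\gamma^{(j)}(t),\qquad O_j=\operatorname{span}(\gamma',\dots,\gamma^{(j)}),\qquad W_j=|\gamma'\wedge\dots\wedge\gamma^{(j)}|.$$

Let $q_k=(k^2+k+2)/2$, so that $q_1=2$, $q_2=4$, $q_3=7$. Given $2<q<\infty$, let $n$ be the largest integer $\le d$ with $q_{n-1}\le q$, and let $\nu=(q-q_{n-1})/n$. Note that $\nu<1$ if $n<d$. Define
$$Q(R)=\begin{cases}R^{-k}\log R,& q=q_k,\ 2\le k\le\min(K,d-1),\\ R^{-K},& K<d,\ q>q_K,\\ R^{-(n-1+\nu)},&\text{otherwise.}\end{cases}$$

### Previous results

Marshall [12] treated $q=2$, and nondegenerate curves in dimensions 3 and 4. For $C^\infty$ curves, Brandolini, Gigante, Greenleaf, Iosevich, Seeger and Travaglini [6] proved the following.

* In general $M_q\lesssim_\varepsilon R^\varepsilon Q$. Their proof has no loss if $q=4$, or if $K<d$ and $q>q_K$.
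* $M_q\lesssim Q$ if $\gamma$ is polynomial or of finite type.
* $M_q\gtrsim Q$ for suitable $\chi$, if $q<q_K$, or $K=d$, or $\gamma^{(K+1)}\equiv0$.
* For $2<q<4$,
$$M_q(R)\lesssim R^{-q/2}(\log R)^{q/2-1}.\tag{1.1}$$
They removed this logarithm when $a_2(\cdot,\omega)$ has boundedly many sign changes, and left open whether it is ever necessary.

Bak, Oberlin and Seeger [3] then proved endpoint estimates at $q_k$, $k\ge3$, for oscillatory integral operators with smooth phases. Inserted into the arguments of [6], these give $M_q\lesssim Q$ for smooth curves when $q\ge7$, and we regard that case as known. The corresponding weak type estimate at $q_2=4$ is false [4]. The later spherical estimates in [8, 9] allow general data, but concern nondegenerate or finite type curves.

### New results

**Theorem 1.** *If $K\ge3$, then $M_q(R)\lesssim Q(R)$ for all $2<q<\infty$ and $R\ge2$. If $K=2$, the same holds for $q\ge4$, and also for $2<q<4$ provided $\gamma''$ is Hölder continuous.*

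For $C^\infty$ curves the new ranges are $2<q<4$ and, when $K\ge3$, $4<q<7$. The regularity $C^K$ is just what is needed to state the hypothesis.

Next we identify the limit of $M_q/Q$. For $k\ge2$ let
$$\Psi_k(x)=\int_{\mathbb R}\exp\Big(i\sum_{j=1}^{k-2}x_j\frac{s^j}{j!}+i\frac{s^k}{k!}\Big)ds,\qquad x\in\mathbb R^{k-2}.$$

**Theorem 2.** *Let $4\le q<\infty$, with $q<q_K$ if $K<d$; equivalently, $3\le n\le K$. Suppose $t\mapsto O_{n-2}(t)$ is injective on $\operatorname{supp}\chi$. Then*
$$\lim_{R\to\infty}\frac{M_q(R)}{Q(R)}=c_q\int_{S^{d-n}}|\theta_1|^{-\nu}d\theta\ \int_I|\chi|^q\,W_{n-1}^{\nu-1}W_n^{-\nu}\,dt .$$
*Here $S^0$ carries counting measure, and $c_q\in(0,\infty)$ is given by*
$$c_q=\begin{cases}\|\Psi_n\|_q^q,& q>q_{n-1},\\ \frac2n\|\Psi_{n-1}\|_q^q,& q=q_{n-1},\ n\ge4,\\ 8\pi^2,& q=4.\end{cases}$$

By Taylor's theorem, the injectivity holds on every sufficiently short arc, and on every arc of the moment curve. For example, take a short arc in $\mathbb R^3$, parametrized by arclength, with nonvanishing curvature $\kappa$ and torsion $\tau$. Then
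$$M_4\sim16\pi^2\frac{\log R}{R^2}\int\frac{|\chi|^4}{\kappa},\qquad M_q\sim(2\pi)^q\|\mathrm{Ai}\|_q^q\Big(\frac2R\Big)^{\frac{q+2}3}\int\frac{|\chi|^q}{\kappa^{\frac{q-1}3}|\tau|^{\frac{q-4}3}}\quad(q>4).$$
I know of no earlier result of this kind for $M_q$. Analogous moment formulas for random phase screens were derived in optics by Berry [5] and Hannay [10].

**Theorem 3.** *Let $K=2$, $2<q<4$, $\beta>0$ and $q_*=\frac{2+4\beta}{1+\beta}$. Suppose*
$$|\gamma''(t)-\gamma''(s)|\lesssim\Big(\log\frac1{|t-s|}\Big)^{-\beta}\quad\text{for }0<|t-s|\le\tfrac12.\tag{1.2}$$
*Then for large $R$,*
$$R^{q/2}M_q(R)\lesssim\begin{cases}1,&q<q_*,\\ \log\log R,&q=q_*,\\ (\log R)^{(1+\beta)(q-q_*)/2},&q>q_*.\end{cases}$$
*For each $d\ge3$ and $\beta>0$ there is a curve satisfying these hypotheses for which the reverse inequalities hold for all $2<q<4$, all $\chi\not\equiv0$ and all large $R$.*

So the logarithm in (1.1) is never needed for smooth curves. On the other hand, letting $\beta\to0$ shows that its exponent $q/2-1$ cannot be lowered in the class of $C^2$ curves.

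### Tools

Section 2 builds on the multilinear $L^2$ estimate of Bak and Lee [2] and the offset curve argument of Drury [7] and [3]. Section 3 is the counting argument of Arkhipov, Chubarikov and Karatsuba [1], as used in [6]. Section 4 uses Córdoba–Fefferman $L^4$ orthogonality. Section 5 uses a Lipschitz version of the Kakeya construction in Keich [11].

We use van der Corput's lemma in the following form. If $|\phi^{(j)}|\ge H^j$ on an interval, with $\phi'$ monotone when $j=1$, then the integral of $e^{i\phi}\chi$ over that interval is $O(H^{-1}(\|\chi\|_\infty+\|\chi'\|_1))$.

We also use the Drury–Marshall bound for the Vandermonde determinant $D(t)=\prod_{i<j}|t_i-t_j|$ (see [3, §2]). For $m\ge2$ there is a finite $C_m$ such that
$$|\{h\in\mathbb R^{m-1}:D(0,h)\le\alpha\}|=C_m\alpha^{2/m}.\tag{1.3}$$
Hence $\int_{D(0,h)\ge\alpha}D(0,h)^{-1}dh\lesssim\alpha^{2/m-1}$ when $m\ge3$.

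## 2. Level set estimates for bounded data

Fix $2\le k\le d-1$, independent vectors $v_1,\dots,v_k$, and a unit vector $\omega_0$ orthogonal to them. Let $\varepsilon_0>0$ be small in terms of these data.

A curve $\Gamma\in C^k(J;\mathbb R^d)$ is *admissible* if $|J|\le\varepsilon_0$ and $|\Gamma^{(j)}-v_j|\le\varepsilon_0$ on $J$ for $1\le j\le k$. A spherical cap $U$ is *admissible* if its radius $\delta$ is at most $\varepsilon_0$ and its center is within $\varepsilon_0$ of $\omega_0$.

In this section $T=T_R^\Gamma$, $\Lambda=\delta R$, and $f$ is a measurable function on $J$ with $|f|\le1$. The symbols $\mathbb P,\mathbb E$ refer to normalized surface measure on $U$. Constants are independent of $\Gamma,U,f$ and $R>0$.

**Lemma 4.** *Let $1\le m\le k$, translate so that $0\in J$, and put $P(t)=(\sum_it_i^j/j!)_{j=1}^m$ for $t\in J^m$. Then $z=\sum_i\Gamma(t_i)-\sum_i\Gamma(s_i)$ satisfies*
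$$|z|\approx|P(t)-P(s)|,\qquad |\omega\cdot z|\le|z|/2\ \text{ if }|\omega-\omega_0|\le4\varepsilon_0.\tag{2.1}$$
*Moreover, for bounded $H$,*
$$\mathbb E\Big|\int_{J^m}e^{iR\omega\cdot\sum_i\Gamma(t_i)}H(t)\,dt\Big|^2\lesssim\Lambda^{-m}\int_{J^m}\frac{|H|^2}{D}.\tag{2.2}$$

*Proof.* Let $w(u)=\#\{i:t_i>u\}-\#\{i:s_i>u\}$. For real $g\in C^m(J)$ we have $\sum g(t_i)-\sum g(s_i)=\int g'w$.

The function $w$ is integer valued and compactly supported, with variation at most $2m$. So it changes sign at $l\le m-1$ points $u_1,\dots,u_l$. With $\Pi(u)=\prod(u-u_i)$, the product $\Pi w$ has constant sign.

Let $p$ be the polynomial of degree $<l$ interpolating $g'$ at these points ($p=0$ if $l=0$). Put $A=\max_{1\le j\le m}\|g^{(j)}\|_\infty$. By Newton's interpolation formula, $p$ has coefficients $O(A)$ and $|g'-p|\le A|\Pi|$. Therefore
$$\Big|\int g'w\Big|\le\Big|\int pw\Big|+A\Big|\int\Pi w\Big|\lesssim A|P(t)-P(s)|.$$
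Apply this to the components of $\Gamma(u)-\sum_{j\le m}v_ju^j/j!$, for which $A=O(\varepsilon_0)$. We obtain
$$z=\sum_{j\le m}(P_j(t)-P_j(s))v_j+O(\varepsilon_0|P(t)-P(s)|),$$
which gives (2.1).

For (2.2) we may assume that $H$ is supported where $t_1<\dots<t_m$. There $P$ is injective, with Jacobian a constant multiple of $D$. Majorize $1_U$ by a smooth bump on the doubled cap and expand the square. By (2.1) and integration by parts in $\omega$, the kernel is $O((1+\Lambda|P(t)-P(s)|)^{-m-1})$. Change variables to $P$ and apply Schur's test. ∎

Part (c) of the next proposition replaces the false weak $L^4$ estimate. Its loss disappears at $\lambda=\Lambda^{-1/3}$, the level that matters for $4<q<7$.

**Proposition 5.** *We have $\mathbb P(|Tf|>\lambda)\lesssim B(\Lambda,\lambda)\|f\|_1$ in each of the following cases.*

*(a) $B=\Lambda^{-m}\lambda^{-q_m}$, where $m=1$ or $3\le m\le k$.*

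*(b) $B=\Lambda^{-2}\lambda^{-4}\log(2+r/\lambda)$, where $f$ is supported in an interval of length $r$.*

*(c) $B=\Lambda^{-2}\lambda^{-4}(1+\Lambda^{-1}\lambda^{-3})^\varepsilon$, where $k\ge3$ and $0<\varepsilon\le1$ is fixed.*

*Proof.* The case $m=1$ follows from (2.2).

For $m\ge2$ and $h=(h_2,\dots,h_m)$, put $h_1=0$ and $\Gamma_h(t)=\frac1m\sum_i\Gamma(t+h_i)$. This curve is admissible on $\bigcap_i(J-h_i)$, because admissibility is a convex condition. An *offset average* is an average over $h$ of functions $|T^{\Gamma_h}_{mR}f_h|$ with $|f_h|\le|f|$.

We claim that it suffices to find, for all data and all $\lambda<1$, offset averages $X_1,X_2$ and a set $E$ such that
$$\{|Tf|>\lambda\}\subset E\cup\{X_1>4\lambda\}\cup\{X_2>4\lambda\},\qquad \mathbb P(E)\le C_0B(\Lambda,\lambda)\|f\|_1.\tag{2.3}$$
Indeed, the desired bound, with constant $2C_0$, is trivial for $\lambda\ge1$. Suppose it holds for all data at all levels $\ge2\lambda$. The function $B$ decreases in $\Lambda$, and $\lambda^2B$ decreases in $\lambda$. So Jensen's inequality gives
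$$\mathbb P(X_i>4\lambda)\le\frac{\mathbb E(X_i-2\lambda)_+}{2\lambda}\le\frac{2C_0\|f\|_1}{2\lambda}\int_{2\lambda}^\infty B(\Lambda,s)\,ds\le\tfrac12C_0B(\Lambda,\lambda)\|f\|_1.$$
Thus the bound holds at level $\lambda$. Downward dyadic induction proves the claim.

*Proof of (a) and (b).* In case (b) take $m=2$. Choose $\alpha\approx\lambda^{m(m-1)/2}$ so that the measure in (1.3) equals $\lambda^{m-1}/8$. Write $(Tf)^m$ as an integral over $J^m$.

The part with $D\le\alpha$ has modulus at most $\lambda^{m-1}X_1/8$, where $X_1$ is an offset average with $f_h(t)=\prod_if(t+h_i)$. Let $E$ be the set where the other part exceeds $\lambda^m/2$ in modulus. The inclusion in (2.3) holds with $X_2=0$. For $m\ge3$, (2.2) gives
$$\mathbb P(E)\lesssim\lambda^{-2m}\Lambda^{-m}\alpha^{2/m-1}\|f\|_1\approx\Lambda^{-m}\lambda^{-q_m}\|f\|_1.$$
For $m=2$, the factor $\alpha^{2/m-1}$ is replaced by $\int_{\alpha<|h|\le r}|h|^{-1}dh\lesssim\log(2+r/\lambda)$.

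*Proof of (c).* Put $r=\Lambda^{-1}\lambda^{-2}$, so that $B=\Lambda^{-2}\lambda^{-4}(1+r/\lambda)^\varepsilon$. Cut $J$ into consecutive intervals $\Delta$ of length $r$, the last possibly shorter. Split $f$ into its restrictions to the even and to the odd intervals. Let $g$ be either restriction; each will supply one offset average in (2.3). Put
$$z_\Delta=T(g1_\Delta),\qquad S_j=\sum_\Delta z_\Delta^j,\qquad e_3=\sum_{\Delta_1<\Delta_2<\Delta_3}z_{\Delta_1}z_{\Delta_2}z_{\Delta_3}.$$
Newton's identity reads $S_1^3=6e_3+3S_1S_2-2S_3$. So if $|Tg|=|S_1|>\lambda/2$, then, with $c=1/100$,
$$|e_3|>c\lambda^3\quad\text{or}\quad|S_2|>c\lambda^2\quad\text{or}\quad|S_3|>c\lambda^3.$$

In the integral for $e_3$ we have $D\ge r^3$. By (2.2), the first event has probability $\lesssim\lambda^{-6}\Lambda^{-3}r^{-1}\|f\|_1\le B\|f\|_1$.

In the integral for $S_2$ we have $|t_1-t_2|\le r$. Split it at $|t_1-t_2|=c\lambda/16$. As in (b), the second event lies in the union of a set $\{X_i>4\lambda\}$ and a set of probability $\lesssim\Lambda^{-2}\lambda^{-4}\log(2+r/\lambda)\|f\|_1\lesssim B\|f\|_1$.

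For the third event it suffices, by Chebyshev's inequality, to prove
$$\mathbb E|S_3|^p\lesssim\Lambda^{-2}r^\varepsilon\|f\|_1,\qquad p=(4+\varepsilon)/3\in(1,2).\tag{2.4}$$
Let $t_\Delta$ be the left endpoint of $\Delta$. For a multi-index $\alpha$ let $g_{\Delta,\alpha}=g1_\Delta\cdot((\Gamma-\Gamma(t_\Delta))/r)^\alpha$. Then $|g_{\Delta,\alpha}|\le C^{|\alpha|}|f|1_\Delta$. Integrating (b) over the levels in $(0,r)$ gives
$$\mathbb E|Tg_{\Delta,\alpha}|^{3p}\lesssim C^{3p|\alpha|}\Lambda^{-2}r^\varepsilon\|f1_\Delta\|_1.\tag{2.5}$$
Let $\rho=(Rr)^{-1}\le\delta$. For $\omega'\in U$ and $|\omega-\omega'|\le\rho$,
$$z_\Delta(\omega)=e^{iR(\omega-\omega')\cdot\Gamma(t_\Delta)}\sum_\alpha\frac{(i(\omega-\omega')/\rho)^\alpha}{\alpha!}\,Tg_{\Delta,\alpha}(\omega').$$

The points $t_\Delta$ are $r$-separated. By (2.1), integration by parts and Schur's test, the normalized $L^2$ norm of $\sum c_\Delta e^{3iR\omega\cdot\Gamma(t_\Delta)}$ on the cap $|\omega-\omega'|\le\rho$ is $O(\|c\|_{\ell^2})$. Since $p\le2$, its normalized $L^p$ norm is $O(\|c\|_{\ell^p})$.

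Cube the expansion of $z_\Delta$, apply this bound term by term, and take the $L^p(\mathbb P)$ norm in $\omega'$. The result is
$$(\mathbb E|S_3|^p)^{1/p}\lesssim\sum_{\alpha_1,\alpha_2,\alpha_3}\frac1{\alpha_1!\,\alpha_2!\,\alpha_3!}\Big(\sum_\Delta\mathbb E\prod_{i=1}^3|Tg_{\Delta,\alpha_i}|^p\Big)^{1/p}.$$
Hölder's inequality and (2.5) now give (2.4). ∎

**Corollary 6.** *Let $q\ge4$ and $\Lambda\ge2$, and define $Q$ with $K=k$. Then $\mathbb E|Tf|^q\lesssim Q(\Lambda)\|f\|_1$.*

*Proof.* For $q=4$, split the integral for $(Tf)^2$ at $|t_1-t_2|=\Lambda^{-1}$. The near part is at most $2\Lambda^{-1}\|f\|_1$, and (2.2) handles the rest.

For $q>4$, integrate Proposition 5 against $\lambda^{q-1}d\lambda$ over $(0,1)$, as follows.

* If $q_{m-1}<q<q_m$ with $3\le m\le k$, use (a) with $m$ for $\lambda\ge\Lambda^{-1/m}$, and with $m-1$ below that level. When $m=3$, replace the latter bound by (c) with $3\varepsilon<q-4$.
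* If $q=q_m$ with $3\le m\le k$, use (a) with $m$ for $\lambda\ge\Lambda^{-m}$, and with $1$ below that level.
* If $q>q_k$, use (a) with $m=k$, or (b) if $k=2$. ∎

## 3. Proof of Theorem 1 for $q\ge4$

For $m\le K$ we have, uniformly in $t$,
$$\sigma\{\omega:|a_j(t,\omega)|\le h_j,\ 1\le j\le m\}\lesssim h_1\cdots h_m.\tag{3.1}$$
Indeed, the cone over this set inside the unit ball satisfies the same $m$ independent linear inequalities.

**Lemma 7.** *Suppose $1\le l\le K$, $|a_l|\ge c>0$ on $J\times U$, and $\operatorname{supp}\chi\subset J$. If $\omega\in U$ and $|T\chi(\omega)|>\lambda$, then $\lambda\lesssim R^{-1/l}$, and on some subinterval of $J$ of length $\gtrsim\lambda$,*
$$|a_j(t,\omega)|\lesssim R^{-1}\lambda^{-j},\qquad1\le j\le l.\tag{3.2}$$
*Consequently $\sigma\{\omega\in U:|T\chi|>\lambda\}\lesssim R^{-m}\lambda^{-q_m}$ for every $m\ge1$.*

*Proof.* The bound on $\lambda$ follows from van der Corput's lemma, or from integration by parts if $l=1$. It gives (3.2) for $j=l$ on all of $J$.

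Let $l\ge2$. Suppose every $t\in J$ had $|Ra_j|>(C_1/\lambda)^j$ for some $j<l$. By Rolle's theorem, the equations $|Ra_j|=(C_1/\lambda)^j$, $j<l$, and $a_2=0$ have $O(1)$ solutions. Cutting $J$ at these points and applying van der Corput's lemma would give $|T\chi|\lesssim\lambda/C_1$. This is impossible for large $C_1$. So (3.2) holds at one point. By Taylor's theorem it holds within distance $\lambda$ of that point.

Fubini's theorem and (3.1) now bound the level set by $C\lambda^{-1}\prod_{j\le m}R^{-1}\lambda^{-j}=CR^{-m}\lambda^{-q_m}$ for $m\le l$. The bounds for $m>l$ are weaker, because $\lambda\lesssim R^{-1/l}$. ∎

Integrating the bound with $m-1$ over $\lambda\lesssim R^{-1/m}$ gives, in the same situation,
$$\int_U|T\chi|^q\,d\sigma\lesssim R^{-m-(q-q_m)/m}\qquad\text{if }m\ge\max(l,2),\ q>q_{m-1}.\tag{3.3}$$

Every point $(t_0,\omega_0)$ of $I\times S^{d-1}$ has a neighborhood $J\times U$ of one of two types.

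(i) Some $a_l$ with $l\le K$ is bounded away from zero on $J\times U$.

(ii) $\omega_0\perp O_K(t_0)$, and $\gamma|_J$ and the double of $U$ are admissible, with $k=K$ and $v_j=\gamma^{(j)}(t_0)$.

By compactness and a partition of unity in $t$, it suffices to estimate $\int_U|T\chi|^q$ for $\chi$ supported in $J$. Corollary 6 handles type (ii). For type (i), integrate Lemma 7 as in the proof of Corollary 6; the bound with $m=2$ now has no loss. If $K=d$, only type (i) occurs, and for $q>q_{d-1}$ we use (3.3) with $m=d$. This proves Theorem 1 for $q\ge4$.

## 4. Upper bounds for $2<q<4$

In this section we use the hypothesis only with $K=2$. Put $\Omega(r)=r+\sup_{|t-s|\le r}|\gamma''(t)-\gamma''(s)|$.

**Proposition 8.** *For $0<r\le\frac12$, $A>0$ and $R\ge2$,*
$$\sigma\{|T\chi|>AR^{-1/2}\}\lesssim\Omega(r)A^{-2}+A^{-4}\log(1/r).$$

*Proof.* If $R\le r^{-10}$, use the bound $M_4\lesssim R^{-2}\log R$ from Section 3. So assume $R>r^{-10}$, and localize as above. Lemma 7 with $m=2$ handles type (i). For type (ii), fix a smooth $\zeta\ge1_U$ supported in the doubled cap.

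We first record a slab estimate. For $w=\gamma''(t_1)$ with $t_1\in J$, for $s>0$, and for $f\in L^2(J)$,
$$\int_{|\omega\cdot w|\le s}\zeta|Tf|^2\,d\sigma\lesssim sR^{-1}\|f\|_2^2.\tag{4.1}$$
Indeed, the component of $\gamma(t)-\gamma(t')$ orthogonal to $\omega$ and $w$ has length $\approx|t-t'|$, since $v_1,v_2,\omega_0$ are independent. Integration by parts along the spheres $\omega\cdot w=\text{const}$ bounds the kernel by $Cs(1+R|t-t'|)^{-2}$. Schur's test gives (4.1).

Write $\chi=\sum\chi_\Delta$, where $\chi_\Delta$ is supported in an interval $\Delta\subset J$ of length at most $r$ and $\|\chi_\Delta\|_\infty+\|\chi_\Delta'\|_1\lesssim1$. After splitting into $O(1)$ families, we may assume the intervals are $r$-separated. Let $F_\Delta=T\chi_\Delta$, and let $w_\Delta$ be a value of $\gamma''$ on $\Delta$.

Fix a smooth $\eta$ with $1_{[-2,2]}\le\eta\le1_{[-4,4]}$, and put $\eta_\Delta(\omega)=\eta(\omega\cdot w_\Delta/\Omega(r))$. Then $T\chi=F^\flat+F^\sharp$, where
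$$F^\flat=\sum\eta_\Delta F_\Delta,\qquad F^\sharp=\sum(1-\eta_\Delta)F_\Delta.$$

Expand $\int\zeta|F^\flat|^2$ and $\int\zeta|F^\sharp|^4$. Consider a term in which the conjugated intervals are not a permutation of the unconjugated ones. Its phase is $R\omega\cdot z$, with $z$ as in Lemma 4, and $|z|\gtrsim r^2$. For $m=2$ this follows from (2.1) and the formula $t_{1,2}=\frac12(P_1\mp\sqrt{4P_2-P_1^2})$. Each integration by parts in $\omega$ gains a factor $(Rr^3)^{-1}\le R^{-1/2}$. So all such terms together contribute $O(R^{-10})$.

By (4.1) it follows that $\int\zeta|F^\flat|^2\lesssim\Omega(r)/R$. Similarly,
$$\int\zeta|F^\sharp|^4\lesssim\sum_{\Delta\ne\Delta'}\int\zeta|F_\Delta F_{\Delta'}|^2+\sum_\Delta\int_{|\omega\cdot w_\Delta|\ge2\Omega(r)}\zeta|F_\Delta|^4+R^{-10}.$$
By (2.2), the first sum is $O(R^{-2}\log(1/r))$.

For the second sum, consider the region $s\le|\omega\cdot w_\Delta|<2s$, where $s\ge2\Omega(r)$. There $|a_2|\ge s/2$ on $\Delta$, so $|F_\Delta|^2\lesssim(Rs)^{-1}$. By (4.1) this region contributes $O(R^{-2}|\Delta|)$. There are $O(\log(1/r))$ dyadic values of $s$.

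Hence $\int\zeta|F^\sharp|^4\lesssim R^{-2}\log(1/r)$. Chebyshev's inequality finishes the proof. ∎

Now assume (1.2). For $A\ge1$ choose $\log(1/r)=A^{2/(1+\beta)}$. Together with the $L^4$ bound, this gives
$$\sigma\{|T\chi|>AR^{-1/2}\}\lesssim\min(1,\ A^{-q_*},\ A^{-4}\log R).$$
Integrate against $A^{q-1}dA$, splitting at $A=1$ and at $A=(\log R)^{(1+\beta)/2}$. This proves the upper bounds in Theorem 3.

If $\gamma''$ is Hölder, and in particular if $K\ge3$, then (1.2) holds for every $\beta$. Since $q_*\to4$ as $\beta\to\infty$, the proof of Theorem 1 is complete.

## 5. Sharpness in Theorem 3

**Lemma 9.** *For each integer $N\ge1$ there are a smooth 1-periodic function $b_N$ and a 1-periodic set $E_N$ with*
$$|b_N|\le1,\qquad|b_N'|\le5,\qquad|b_N''|\lesssim4^N,\qquad|E_N\cap[0,1]|\ge\tfrac12,$$
*and with the following property. If $0\le m<N$ and $\Delta$ is a dyadic interval of length $2^{-m}$, then $b_N(u)-mu/N$ has oscillation $O(2^{-m}/N)$ on $\Delta\cap E_N$.*

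*Proof.* With $\{\cdot\}$ the fractional part, let
$$b(u)=\frac1N\sum_{j=1}^N2^{-j}\{2^ju\},\qquad E_N=\Big\{u:\operatorname{dist}(2^ju,\mathbb Z)\ge\frac1{4N}\text{ for }1\le j\le N\Big\}.$$
The measure bound is clear. On $\Delta$, the terms with $j\le m$ are affine with total slope $m/N$, and the others sum to at most $2^{-m}/N$. So $b$ has the oscillation property.

Let $u,u'\in E_N$ and $h=|u-u'|$. If $2^{-j}/N>2h$, the $j$th term has no jump between $u$ and $u'$, so it changes by $h/N$. The other terms change in total by at most $\sum_{2^{-j}/N\le2h}2^{-j}/N\le4h$. Thus $b|_{E_N}$ is 5-Lipschitz.

Extend $b|_{E_N}$ linearly across the gaps of $E_N$, and mollify at scale $4^{-N}$. On $E_N$ this changes $b$ by $O(4^{-N})=O(2^{-m}/N)$. ∎

**The curve.** Let $N$ run through $8,8^2,8^3,\dots$. Put $r_N=2^{-4N}$ and $\delta_N=\varepsilon N^{-\beta}$, where $\varepsilon=\varepsilon(\beta)>0$ is small. On $[0,1]$ define
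$$\gamma(t)=(t,\ t^2/2,\ \psi(t),\ 0,\dots,0),\qquad\psi'(t)=\sum_N\delta_Nr_N\,b_N(t/r_N).$$
Then $\gamma\in C^2$, the vectors $\gamma',\gamma''$ are independent, and $\psi',\psi''=O(\varepsilon)$.

The sum of the terms of $\psi'$ with index less than $N$ has second derivative $O(2^{6N/8})=O(2^N)$. So for $r_{8N}<|t-s|\le r_N$,
$$|\psi''(t)-\psi''(s)|\lesssim2^Nr_N+\delta_N\lesssim N^{-\beta}.$$
This proves (1.2).

Fix $N$ and put $\rho=\delta_Nr_N4^{-N}$. On each interval $J=[ir_N,(i+1)r_N)$, Taylor expansion of the earlier terms gives
$$\psi'(t)=c_J+s_Jt+\delta_Nr_Nb_N(t/r_N)+O(\rho),\qquad s_J=O(\varepsilon).\tag{5.1}$$
Here we used $2^Nr_N^2+r_{8N}\lesssim\rho$.

**A small set of directions.** Let $\mathcal P$ be the set of $(t,x_2)$ such that $t/r_N\in E_N$ and $s_J\le x_2<s_J+\delta_N$, where $J$ contains $t$. Let
$$Z=\{(\psi'(t)-x_2t,\ x_2):(t,x_2)\in\mathcal P\}.$$
We claim that the $\rho$-neighborhood of $Z$ has area $O(\delta_N^2/N)$.

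Fix $J$, an integer $0\le m<N$, and a dyadic subinterval of $J$ of length $2^{-m}r_N$. Consider the points of $\mathcal P$ with $t$ in this subinterval and $0\le x_2-s_J-\delta_Nm/N<\delta_N/N$. Let $t_*$ be one such $t$. By (5.1) and Lemma 9,
$$\psi'(t)-x_2t=\psi'(t_*)-x_2t_*+O(\delta_Nr_N2^{-m}/N).$$
So the $\rho$-neighborhood of this part of $Z$ lies in a parallelogram of area $O(\delta_N^2r_N2^{-m}N^{-2})$. Sum over the $2^m$ subintervals, the $N$ values of $m$, and the $r_N^{-1}$ intervals $J$. The claim follows.

Choose a smooth $0\le g_0\le1$ supported in this neighborhood, equal to 1 on $Z$, with $\|g_0\|_{C^4}\lesssim\rho^{-4}$. Near $e_3\in S^{d-1}$ use the coordinates $x_i=-\omega_i/\omega_3$, $i\ne3$. Let $g$ be $g_0(x_1,x_2)$ times a fixed nonnegative bump function with small support in the remaining coordinates. Then $\sigma(\operatorname{supp}g)\lesssim\delta_N^2/N$.

**The $L^2$ mass on this set.** Put $\mathcal K(\xi)=\int e^{i\omega\cdot\xi}g\,d\sigma$. The support of $g$ is close to $e_3$, and $\gamma'$ is nearly orthogonal to $e_3$. Hence
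$$|\mathcal K(\xi)|+|\nabla\mathcal K(\xi)|\lesssim\rho^{-4}(1+|\xi|)^{-4}$$
whenever $\xi$ is a real multiple of a point of the convex hull of $\gamma'([0,1])$. Expand $|T\chi|^2$ and use $R(\gamma(t)-\gamma(t-u/R))=u\gamma'(t)+O(u^2/R)$. This gives
$$R\int g|T\chi|^2d\sigma=\int|\chi(t)|^2\int_{\mathbb R}\mathcal K(u\gamma'(t))\,du\,dt+O(\rho^{-4}R^{-1}).$$

By Fourier inversion, the inner integral is $2\pi|\gamma'(t)|^{-1}$ times the integral of $g$ over $S^{d-1}\cap\gamma'(t)^\perp$. That set has equation $x_1=\psi'(t)-x_2t$. So the main term is $\gtrsim\iint_{\mathcal P}|\chi(t)|^2\,dt\,dx_2\gtrsim\delta_N$ for $N\ge N_0(\chi)$. If $N_0$ is large and $R\ge2^{30N}$, the error term is much smaller.

Put $X=R|T\chi|^2$. Since $\sigma(\operatorname{supp}g)\lesssim\delta_N^2/N$, we get, for a small $c>0$,
$$\int_{\{X\ge cN/\delta_N\}}X\,d\sigma\gtrsim\delta_N,\qquad N_0\le N\le\tfrac1{30}\log_2R.$$
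Multiply by $(N/\delta_N)^{q/2-1}$ and sum over $N$. These weights grow geometrically, so
$$R^{q/2}M_q(R)=\int X^{q/2}d\sigma\gtrsim\sum_{N_0\le N\le(\log_2R)/30}N^{(1+\beta)(q-q_*)/2}.$$
The sum is over powers of 8. This gives all three lower bounds and completes the proof of Theorem 3.

## 6. Proof of Theorem 2

The $(k-1)$th derivative of the phase of $\Psi_k$ is $s$. So the region $|s|\ge A$ contributes $O(A^{-1/(k-1)})$, uniformly in $x$. The integral over $[-A,A]$ tends to 0 as $|x|\to\infty$, by van der Corput's lemma for polynomial phases. Hence $\Psi_k$ is continuous and vanishes at infinity. It is classical that $\Psi_k(0)\ne0$ and $\Psi_2=\sqrt{2\pi}e^{i\pi/4}$. We set $\|\Psi_2\|_4^4=4\pi^2$.

Let $\mathcal S(t)=S^{d-1}\cap O_{n-1}(t)^\perp$. Define a measure $\mu_\chi$ on $S^{d-1}$ by
$$\int\varphi\,d\mu_\chi=c_q\int_I\frac{|\chi(t)|^q}{W_{n-1}(t)}\int_{\mathcal S(t)}\varphi(\theta)\,|a_n(t,\theta)|^{-\nu}d\theta\,dt.$$
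The component of $\gamma^{(n)}$ orthogonal to $O_{n-1}$ has length $W_n/W_{n-1}$. So the mass of $\mu_\chi$ is the limit claimed in Theorem 2. We study the convergence
$$Q(R)^{-1}\int\varphi\,|T\chi|^q\,d\sigma\longrightarrow\int\varphi\,d\mu_\chi\tag{6.1}$$
for continuous $\varphi\ge0$.

### 6.1. One degenerate critical point

**Lemma 10.** *Suppose $a_1=\dots=a_{n-1}=0\ne a_n$ at $(t_0,\omega_0)$, with $t_0$ interior to $I$. For every sufficiently small interval $J$ centered at $t_0$ there is a neighborhood $V$ of $\omega_0$ such that (6.1) holds for all $\chi\in C^1_c(J)$ and $\varphi\in C_c(V)$.*

*Proof.* Replacing $(\gamma,\chi)$ by $(-\gamma,\bar\chi)$ if necessary, we may assume $a_n\approx1$ on $J\times V$. For small $V$, the function $a_{n-1}(\cdot,\omega)$ has a unique zero $t_*(\omega)$ in $J$. It lies in the middle half of $J$ and is $C^1$ in $\omega$. We treat two cases together.

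*Case I: $q>q_{n-1}$.* Put $k=n$, $\rho=1$ and $S=V$.

*Case II: $q=q_{n-1}$.* Put $k=n-1$ and $b(\omega)=a_{k-1}(t_*(\omega),\omega)$. We may assume $|b|<1$ on $V$. We have
$$a_{k-1}(t,\omega)-b(\omega)\approx(t-t_*)^2\approx a_k(t,\omega)^2.\tag{6.2}$$
For $R^{-1/n}\le\rho\le1$ put $S=\{\omega\in V:\rho^2\le|b|<4\rho^2\}$.

In both cases let
$$L=(R\rho)^{-1/k}\le\rho,\qquad X=|T\chi|/L,\qquad d\mathfrak m=R^kL^{q_k}d\sigma.$$
Then $|T\chi|^qd\sigma$ equals $Q(R)X^qd\mathfrak m$ in Case I, and $R^{-k}X^qd\mathfrak m$ in Case II.

**Step 1: uniform integrability.** We claim that for some $p<q$,
$$X\lesssim1\ \text{ on }S,\qquad\mathfrak m\{\omega\in S:X>s\}\lesssim s^{-p}\quad(0<s<1).\tag{6.3}$$
In Case I this is Lemma 7, with $p=q_{k-1}$.

In Case II we have $|a_k|\gtrsim\rho$ for $|t-t_*|\ge c\rho$, and $|a_{k-1}|\gtrsim\rho^2$ for the remaining $t$. So $|T\chi|\lesssim L+(R\rho^2)^{-1/(k-1)}\lesssim L$.

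Next apply Lemma 7 with $\lambda=sL$. On the interval it provides, (6.2) gives $a_k^2\lesssim\rho^2+R^{-1}\lambda^{1-k}\lesssim\rho^2s^{1-k}$. By Fubini's theorem and (3.1), the level set has $\sigma$-measure $\lesssim R^{1-k}\lambda^{-q_{k-1}}\rho s^{(1-k)/2}$. This is (6.3) with $p=q_{k-1}+(k-1)/2<q_k$.

When $\rho=R^{-1/n}$ we have $L=R^{-1/n}$. By Lemma 7 and the same argument, (6.3) then holds on the whole set $\{|b|<4\rho^2\}$.

**Step 2: approximation.** From now on let $R\to\infty$. In Case II also let $\rho\to0$ and $L/\rho\to0$. All $o(1)$ terms are uniform on $S$.

Let $Z(\omega)$ be the zero set of $a_{k-1}(\cdot,\omega)$ in $J$. In Case I it is one point. In Case II it is empty if $b>0$; if $b<0$ it consists of two points $t_-<t_+$ with $|t_\pm-t_*|\approx\rho$. In all cases $|a_k|\approx\rho$ on $Z$, and
$$|a_{k-1}(t,\omega)|\gtrsim\rho\min(\rho,\operatorname{dist}(t,Z))\quad\text{on }J.$$
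For $t\in Z$ define
$$\ell=|Ra_k|^{-1/k}\approx L,\qquad x_j=\operatorname{sgn}(a_k)Ra_j\ell^j,\qquad Y(t,\omega)=|\chi(t)|\,|\Psi_k(x)|\,\ell/L.$$

Fix a large $A$. By van der Corput's lemma, the points at distance $\ge AL$ from $Z$ contribute $O(A^{-1/(k-1)}L)$ to $T\chi$. Within distance $AL$ of $t\in Z$, the function $a_k$ varies by $o(\rho)$. So at the point $t+\ell s$ the phase equals
$$R\omega\cdot\gamma(t)+\operatorname{sgn}(a_k)\Big(\sum_{j\le k-2}x_j\frac{s^j}{j!}+\frac{s^k}{k!}\Big)+o(1).$$
Since $A$ is arbitrary, $L^{-1}T\chi$ equals $o(1)$ plus a sum over $t\in Z$ of terms of modulus $Y(t,\omega)$.

Suppose $k\ge3$ and there are two zeros. Integrating $a_{k-1}$ between them gives $|a_{k-2}(t_+)-a_{k-2}(t_-)|\approx\rho^3$. So at one of the zeros $|x_{k-2}|\gtrsim(\rho/L)^2\to\infty$, and $Y=o(1)$ there. Consequently, for $k\ge3$ and fixed $\tau>0$, we eventually have
$$\sum_{t\in Z}(Y-2\tau)_+^q\le(X-\tau)_+^q\le\sum_{t\in Z}(Y-\tau/2)_+^q\quad\text{on }S.\tag{6.4}$$

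**Step 3: counting zeros.** With $\boldsymbol\delta$ the Dirac mass, the coarea formula gives
$$\int_S\varphi\sum_{t\in Z}(Y-\tau)_+^q\,d\mathfrak m=\int_J\int_S\varphi\,(Y-\tau)_+^q\,|a_k|\,\boldsymbol\delta(a_{k-1})\,d\mathfrak m\,dt.\tag{6.5}$$
For fixed $t$, write $\omega=u+\sqrt{1-|u|^2}\,\theta$ with $u\in O_{n-1}(t)$ and $\theta\in\mathcal S(t)$. For small $u$,
$$d\sigma=(1+O(|u|^2))\,W_{n-1}^{-1}\,da_1\cdots da_{n-1}\,d\theta.$$
Put $y_j=RL^ja_j$ and $y'=(y_1,\dots,y_{k-2})$. Then $y_k=a_k/\rho$, $x_j=\operatorname{sgn}(y_k)y_j|y_k|^{-j/k}$, and $Y=|\chi(t)||y_k|^{-1/k}|\Psi_k(x)|$.

On the support of the integrand, $|y_k|\approx1$. Also $y'$ is bounded there, because $\Psi_k$ vanishes at infinity. In particular $u\to0$.

In Case I we have $y_k\to a_n(t,\theta)$, and
$$R^kL^{q_k}|a_k|\,da_1\cdots da_{k-2}=|y_k|\,dy'.$$
In Case II we have
$$R^kL^{q_k}|a_k|\,da_1\cdots da_{k-2}\,da_k=|y_k|\,dy'\,dy_k.$$
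In that case Taylor's theorem gives $a_k^2=(2+o(1))a_n|b|$ at a zero. So the condition $\omega\in S$ becomes, in the limit, $1\le|y_k|/\sqrt{2a_n(t,\theta)}<2$.

By bounded convergence, (6.5) has a limit for each $\tau>0$. Now let $\tau\downarrow0$, using monotone convergence and
$$\int Y^q|y_k|\,dy'=|\chi(t)|^q\,\|\Psi_k\|_q^q\,|y_k|^{(q_{k-1}-q)/k}.$$
The iterated limit is $\int\varphi\,d\mu_\chi$ in Case I. In Case II it is
$$\mathcal I=2\log2\cdot\|\Psi_k\|_q^q\int\frac{|\chi|^q}{W_k}\int_{\mathcal S(t)}\varphi\,d\theta\,dt.$$

By (6.3), $\int_SX^qd\mathfrak m$ is bounded, and $\int_S(X^q-(X-\tau)_+^q)\,d\mathfrak m\to0$ uniformly as $\tau\to0$. So for $k\ge3$, (6.4) shows that $\int_S\varphi X^qd\mathfrak m$ converges to the iterated limit. It also shows that $\|\Psi_k\|_q<\infty$. This finishes Case I.

**Step 4: interference when $k=2$.** Here $q=4$, and Step 3 applies directly with $\tau=0$. The gradient of $b$ is the tangential part of $\gamma'(t_*)$, which is nonzero. Hence $\mathfrak m(S)\lesssim1$.

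On $S\cap\{b>0\}$ we have $X=o(1)$. On $S\cap\{b<0\}$ we have $Y(t_-)=Y(t_+)+o(1)$, and Step 2 gives
$$X=Y(t_+)\,|1+e^{i\Theta}|+o(1),\qquad\Theta=R\omega\cdot(\gamma(t_+)-\gamma(t_-))+\pi/2.$$
The gradient of $\Theta$ is the tangential part of $R(\gamma(t_+)-\gamma(t_-))$, and has length $\approx R\rho$. Since $\nabla t_\pm=O(1/\rho)$, the second derivatives of $\Theta$ are $O(R/\rho)$.

As $R\rho^3\to\infty$, we can tile a coordinate patch by cubes of side $h$, where
$$(R\rho)^{-1}\ll h\ll(\rho/R)^{1/2}\ll\rho^2$$
and each successive ratio tends to infinity. The cubes meeting $\{b=-\rho^2\}$ or $\{b=-4\rho^2\}$ have total $\mathfrak m$-measure $o(1)$. On each cube inside $S\cap\{b<0\}$, the function $\varphi Y(t_+)^4$ is constant up to $o(1)$. There $\Theta$ is affine up to $o(1)$, and its variation tends to infinity.

So we may replace $|1+e^{i\Theta}|^4$ by its mean value 6. Since (6.5) counts two zeros, $\int_S\varphi X^4d\mathfrak m\to3\mathcal I$.

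**Step 5: summation in Case II.** Take $\rho=2^jR^{-1/n}\le1$, $j\ge0$. There are $\log R/(n\log2)+O(1)$ such values. The corresponding sets $S$, together with $\{|b|<R^{-2/n}\}$, partition $V$. By Step 1, each of these sets contributes $O(R^{-k})$ to $\int\varphi|T\chi|^q$.

Given $\varepsilon>0$, all but $O_\varepsilon(1)$ of them contribute $R^{-k}(\mathcal I+O(\varepsilon))$, with $3\mathcal I$ in place of $\mathcal I$ if $k=2$. This gives (6.1) with $c_q=\frac2n\|\Psi_{n-1}\|_q^q$ for $n\ge4$, and with $c_4=3\cdot\frac23\cdot4\pi^2=8\pi^2$. ∎

### 6.2. Finitely many degenerate critical points

**Lemma 11.** *Assume the hypotheses of Theorem 2. Let $U\subset S^{d-1}$ be open, and suppose $(a_1,\dots,a_n)\ne0$ on $\operatorname{supp}\chi\times U$. Then (6.1) holds for $\varphi\in C_c(U)$.*

*Proof.* It suffices to work in a small neighborhood $V$ of a given $\omega_0\in U$. The points of $\operatorname{supp}\chi$ where $a_1(t,\omega_0)=\dots=a_{n-1}(t,\omega_0)=0$ are simple zeros of $a_{n-1}$. So there are finitely many of them, say $t_i$.

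Write $\chi=\chi_0+\sum_{i\ge1}\chi_i$. Here the $\chi_i$, $i\ge1$, are supported in small disjoint intervals around the $t_i$, and $\chi_i=\chi$ near $t_i$. For small $V$, a partition of unity and (3.3) with $m=n-1$ give $\int_V|T\chi_0|^q=o(Q)$. Also $\mu_\chi=\sum_{i\ge1}\mu_{\chi_i}$ on $V$, and Lemma 10 applies to each $\chi_i$.

We claim that the measures $\mu_{\chi_i}$ are mutually singular on $V$. Let $t_i(\omega)$ be the zero of $a_{n-1}(\cdot,\omega)$ near $t_i$, and put
$$\Sigma_i=\{\omega\in V:a_j(t_i(\omega),\omega)=0,\ 1\le j\le n-2\}.$$
On $\Sigma_i$ the $j$th defining function has gradient $\gamma^{(j)}(t_i(\omega))$, because $\partial_ta_j=a_{j+1}=0$ there. So $\Sigma_i$ is a $C^1$ submanifold of the sphere, with normal space $O_{n-2}(t_i(\omega))$.

By the coarea formula for $t_i:\Sigma_i\to\mathbb R$, the measure $\mu_{\chi_i}|_V$ is absolutely continuous with respect to surface measure on $\Sigma_i$. For $i\ne j$ the normal spaces at $\omega_0$ differ, by hypothesis. Hence, for small $V$, the set $\Sigma_i\cap\Sigma_j$ lies in a hypersurface of $\Sigma_i$. The claim follows.

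Finally,
$$\Big|\,\big|\textstyle\sum_i z_i\big|^q-\sum_i|z_i|^q\Big|\lesssim\sum_{i\ne j}|z_i||z_j|^{q-1}.$$
For $i\ne j$, choose a continuous $0\le g\le1$ for which $\int\varphi g\,d\mu_{\chi_i}$ and $\int\varphi(1-g)\,d\mu_{\chi_j}$ are arbitrarily small. Split $\varphi=\varphi g+\varphi(1-g)$, and apply Hölder's inequality and Lemma 10. This gives $\int\varphi|T\chi_i||T\chi_j|^{q-1}=o(Q)$, and the lemma follows. ∎

### 6.3. Removing the flatter directions

If $n=d$, Lemma 11 applies with $U=S^{d-1}$ and proves Theorem 2. So let $n<d$. Then $\nu<1$.

Cover the sphere by boundedly overlapping open caps $U$ with radius $\delta$ and centers $\omega_U$. Let $\{\varphi_U\}$ be a subordinate continuous partition of unity. Put $C_1=1+\max_{1\le j\le n}\|\gamma^{(j)}\|_\infty$. Choose smooth $0\le g_U\le1$ on $I$ such that $g_U=1$ where $\max_{j\le n}|a_j(t,\omega_U)|\le C_1\delta$, and $g_U=0$ where this maximum is at least $2C_1\delta$. By (3.1),
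$$\sum_U\sigma(U)\|g_U\|_1\lesssim\delta^n.$$

Cover the compact set $\{a_1=\dots=a_n=0\}$ by finitely many admissible neighborhoods from Section 2, with $k=n$. Cut $I$ into a fixed number of sufficiently short intervals. For small $\delta$, whenever $g_U\not\equiv0$ on one of these intervals, that piece of $\gamma$ and the cap $U$ are admissible for one of the finitely many choices. So Corollary 6 gives, for $R\ge2/\delta$ and with constants independent of $\delta$,
$$\sum_U\int\varphi_U|T(\chi g_U)|^q\,d\sigma\lesssim\delta^nQ(\delta R)\le\delta^{1-\nu}Q(R).\tag{6.6}$$

Lemma 11 applies to $\chi(1-g_U)$ on $U$. Hence
$$\lim_{R\to\infty}Q(R)^{-1}\sum_U\int\varphi_U|T(\chi(1-g_U))|^q\,d\sigma=\sum_U\int\varphi_U\,d\mu_{\chi(1-g_U)}.\tag{6.7}$$
As $\delta\to0$, the sum $\sum_U\varphi_U(\theta)(1-g_U(t))^q$ tends boundedly to 1 wherever $a_n(t,\theta)\ne0$. Since $\nu<1$, dominated convergence shows that the right side of (6.7) tends to $\mu_\chi(S^{d-1})$.

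Combine (6.6) and (6.7) by the triangle inequality in the $\ell^q$ sum of the spaces $L^q(\varphi_Ud\sigma)$. Let $R\to\infty$ and then $\delta\to0$. We obtain $M_q(R)/Q(R)\to\mu_\chi(S^{d-1})$, which is Theorem 2. ∎
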